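\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\CC{\mathcal{C}}
\def\OO{\mathcal{O}}
\def\TT{\mathcal{T}}
\def\id{\operatorname{id}}
\def\Fix{\operatorname{Fix}}
\def\lsp{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Equilibrium states for self-similar groupoids]{A short proof of the classification of\\ equilibrium states for self-similar\\ actions of groupoids on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laca, Raeburn, Ramagge and Whittaker described the KMS states on the Toeplitz and Cuntz-Pimsner algebras of a self-similar action of a groupoid on a finite graph. We give a short, self-contained proof of their two main theorems. We write the KMS condition as one linear equation involving a transfer operator which acts on the Toeplitz algebra itself. Above the critical inverse temperature, a geometric series solves the equation and parametrises the KMS states by traces on the groupoid algebra. At the critical inverse temperature, a solution is obtained by averaging, and for finite-state actions a maximum principle shows that there is no other.
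\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An action of a groupoid $G$ on the paths of a finite directed graph $E$ is self-similar if, for every $g\in G$ and every path $\mu$ on which $g$ acts, some element $g|_\mu$ of $G$ satisfies
\[
g\cdot(\mu\nu)=(g\cdot\mu)(g|_\mu\cdot\nu)\quad\text{for all paths $\mu\nu$.}
\]
Laca, Raeburn, Ramagge and Whittaker introduced these actions in \cite{lrrw2}, together with a Toeplitz algebra $\TT(G,E)$ and a Cuntz-Pimsner algebra $\OO(G,E)$. Graphs with one vertex give the algebras of self-similar groups studied in \cite{nek,lrrw1}.

There are two main theorems in \cite{lrrw2}. Let $\rho$ be the spectral radius of the vertex matrix of $E$. Theorem~6.1 there parametrises the KMS$_\beta$ states of $\TT(G,E)$ for $\beta>\ln\rho$ by the tracial states of $C^*(G)$. Theorem~8.3 constructs an explicit KMS$_{\ln\rho}$ state of $\OO(G,E)$ when $E$ is strongly connected, and shows that it is the only KMS state when each $g$ has finitely many restrictions $g|_\mu$. The first theorem is proved using an induced Hilbert-space representation and a reconstruction formula. For the second, the state is found as a limit of the earlier ones, and uniqueness comes from an inductive estimate on numbers of fixed paths.

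Here we deduce both theorems from one observation. Put $L(b)=\sum_{e\in E^1}s_e^*bs_e$ for $b\in\TT(G,E)$, and let $Q:\TT(G,E)\to C^*(G)$ be the vacuum expectation. Then a gauge-invariant state $\phi$ whose centraliser contains $C^*(G)$ is a KMS$_\beta$ state exactly when
\begin{equation}\label{eq:intro}
\phi-e^{-\beta}\phi\circ L=\tau\circ Q\quad\text{for some positive trace $\tau$ on $C^*(G)$.}
\end{equation}
For $\beta>\ln\rho$ the operator $\id-e^{-\beta}L$ is invertible, and this gives the construction, the formula and the bijectivity in the first theorem all at once. For $\beta=\ln\rho$, \eqref{eq:intro} becomes an eigenvalue equation. Its solution is unique because the suitably weighted difference of two solutions cannot have a nonzero maximum on a finite set which is closed under restriction.

Several of the ingredients are known. The idea that KMS states of Cuntz-Pimsner algebras are tracial eigenvectors of a transfer operator goes back at least to Pinzari, Watatani and Yonetani \cite{pwy}. The closest antecedent of \eqref{eq:intro} is in the work of Laca and Neshveyev \cite[\S2]{ln}. Building on \cite{el}, they use a transfer operator $F$ on the traces of the coefficient algebra, the defect $\tau_0=\tau-F\tau$ and the series $\sum_nF^n\tau_0$; the states $\tau\circ Q$ are among their generalised Fock states. They then use induced traces and a perturbation of the dynamics to pass from the coefficient algebra to the Toeplitz algebra. Kakariadis \cite{kak} makes this passage for bimodules of finite rank using induced representations and inductive limits. Our simplification is to let the transfer operator act on the whole Toeplitz algebra. Every functional we build is then positive and globally defined from the start, and there is nothing to extend.

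For uniqueness, the closest work is that of Claramunt and Sims \cite[\S2]{cs}. They isolate the eigenvalue equation on $C^*(G)$, and compare traces on the restrictions of an element using the same weights as we do. Their aim is a stronger convergence theorem, and they rely on the counting estimate of \cite[Lemma~8.7]{lrrw2}. For self-similar groups there are also measure-theoretic arguments, based on the boundaries of fixed-point sets being null \cite{yos,blrs,ms}, and higher-rank graphs are treated in \cite{abrw}. We need neither the estimate nor a measure. In their place we use the maximum principle familiar from absorbing Markov chains.

\subsection*{Outline}
In \S\ref{sec:toep} we recall the definitions, which are all that our proofs take from \cite{lrrw2}. Beyond elementary functional analysis, we use only the Fock representation and gauge action of a Toeplitz algebra, and the Perron-Frobenius theorem. We establish \eqref{eq:intro} in \S\ref{sec:char}, and prove the two theorems in \S\ref{sec:above} and \S\ref{sec:crit}. One word in \cite[Theorem~6.1]{lrrw2} needs correcting: the parametrisation given there is a homeomorphism, but in general it is affine only after a rescaling. We prove this corrected assertion, and give an example in Remark~\ref{rem:affine}.

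\section{Self-similar groupoids and their Toeplitz algebras}\label{sec:toep}

Throughout, $E=(E^0,E^1,r,s)$ is a finite directed graph with no sources, so that every vertex is the range of an edge. Paths $\mu=\mu_1\cdots\mu_n\in E^n$ satisfy $s(\mu_i)=r(\mu_{i+1})$. We put $E^*=\bigsqcup_{n\geq0}E^n$, and write $vE^nw$ for the paths in $E^n$ with range $v$ and source $w$, with similar meanings for $vE^n$, $vE^*$ and $E^*w$. The vertex matrix $B$ satisfies $B^n(v,w)=|vE^nw|$, and its spectral radius $\rho$ is at least $1$.

Let $G$ be a discrete groupoid with unit space $E^0$ and domain and codomain maps $d$ and $c$. A \emph{self-similar action} $(G,E)$ is a faithful action of $G$ by length-preserving bijections $g:d(g)E^*\to c(g)E^*$ such that, for each $\mu\in d(g)E^*$, there is an element $g|_\mu\in G$ with domain $s(\mu)$ and
\[
g\cdot(\mu\nu)=(g\cdot\mu)(g|_\mu\cdot\nu)\quad\text{for all $\nu\in s(\mu)E^*$.}
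\]
Then $c(g|_\mu)=s(g\cdot\mu)$. Faithfulness makes $g|_\mu$ unique, and hence gives
\begin{equation}\label{eq:res}
g|_{\mu\nu}=(g|_\mu)|_\nu,\quad r(\mu)|_\mu=s(\mu),\quad (hg)|_\mu=h|_{g\cdot\mu}\,g|_\mu,\quad g^{-1}|_{g\cdot\mu}=(g|_\mu)^{-1}.
\end{equation}
We fix such an action, and write $\Fix_n(g):=\{\mu\in d(g)E^n:g\cdot\mu=\mu\}$.

The full groupoid algebra $A:=C^*(G)$ is universal for elements $\{u_g:g\in G\}$ satisfying $u_g^*=u_{g^{-1}}$ and $u_gu_h=\delta_{d(g),c(h)}u_{gh}$. The projections $p_v:=u_v$ for $v\in E^0$ have sum $1$. Let $M$ be the right Hilbert $A$-module $\bigoplus_{e\in E^1}p_{s(e)}A$, and write $e\otimes a$ for the element $p_{s(e)}a$ of the $e$th summand. By \eqref{eq:res}, the formula
\[
u_g\cdot(e\otimes a)=\delta_{d(g),r(e)}\,(g\cdot e)\otimes u_{g|_e}a
\]
defines a unital left action of $A$ by adjointable operators. The algebra $\TT:=\TT(G,E)$ is by definition the Toeplitz algebra of the bimodule $M$ \cite{pim,fr}.

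The algebra $\TT$ acts on the Fock module $\bigoplus_{n\geq0}M^{\otimes n}$, with $A$ acting by left multiplication and $M$ by creation operators. Let $\Omega$ be the vector $1\in A=M^{\otimes0}$, and define a positive map $Q:\TT\to A$ by $Q(b)=\langle\Omega,b\Omega\rangle$. Then $Q(a)=a$ for $a\in A$, so we may view $A$ as a subalgebra of $\TT$. Write $s_e\in\TT$ for the image of $e\otimes1$. Since $a\Omega=\Omega a$ and $s_e^*\Omega=0$, we have
\begin{equation}\label{eq:Q}
Q(aba')=aQ(b)a'\quad\text{and}\quad Q(s_eb)=0=Q(bs_e^*)\quad\text{for $a,a'\in A$, $b\in\TT$.}
\end{equation}

The $u_g$ and $s_e$ generate $\TT$, the identity of $A$ is an identity for $\TT$, and the defining relations of a Toeplitz representation give
\begin{equation}\label{eq:rel}
s_e^*s_f=\delta_{e,f}p_{s(e)}\quad\text{and}\quad u_gs_e=\delta_{d(g),r(e)}s_{g\cdot e}u_{g|_e}.
\end{equation}
In particular, $s_e=p_{r(e)}s_ep_{s(e)}$. Applying the second relation to $g^{-1}$ and taking adjoints shows that $s_f^*u_g=0$ unless $f\in c(g)E^1$, and that
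\begin{equation}\label{eq:rel*}
s_{g\cdot e}^*u_g=u_{g|_e}s_e^*\quad\text{for $e\in d(g)E^1$.}
\end{equation}
Put $s_\mu=s_{\mu_1}\cdots s_{\mu_n}$ and $s_v=p_v$. By \eqref{eq:rel} and \eqref{eq:rel*}, the space
\[
\TT_0:=\lsp\{s_\kappa u_gs_\lambda^*:\kappa,\lambda\in E^*,\ g\in G\}
\]
is invariant under left multiplication by $u_g$, $s_e$ and $s_e^*$. It contains $1$, and hence is the dense $*$-subalgebra generated by these elements.

The element $P:=1-\sum_{e\in E^1}s_es_e^*$ is a projection. The Cuntz-Pimsner algebra $\OO(G,E)$ is the quotient of $\TT$ by the ideal generated by the projections $p_vP=p_v-\sum_{e\in vE^1}s_es_e^*$, or equivalently by their sum $P$.

The gauge action gives a dynamics $\sigma$ on both algebras such that $\sigma_t(u_g)=u_g$ and $\sigma_t(s_e)=e^{it}s_e$, and the elements of $\TT_0$ are analytic. A positive functional $\phi$ on $\TT$ is a \emph{KMS$_\beta$ functional} if it is $\sigma$-invariant and
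\begin{equation}\label{eq:kms}
\phi(ab)=\phi(b\sigma_{i\beta}(a))\quad\text{for all $a\in\TT_0$ and $b\in\TT$.}
\end{equation}
(Invariance is automatic for $\beta\neq0$ \cite[Proposition~5.3.3]{br}; for $\beta=0$ it is part of the definition, as in \cite{lrrw2}.) We identify the KMS states of $\OO(G,E)$ with those of $\TT$ which factor through the quotient.

\section{A linear characterisation of KMS states}\label{sec:char}

We define a positive map $L:\TT\to\TT$ by
\[
L(b)=\sum_{e\in E^1}s_e^*bs_e.
\]
Let $\CC$ be the weak* closed convex cone of $\sigma$-invariant positive functionals $\phi$ on $\TT$ such that $\phi(ab)=\phi(ba)$ for all $a\in A$ and $b\in\TT$. Since $\sigma$ fixes $A$, every KMS functional belongs to $\CC$. By a \emph{trace} on $A$ we mean a positive tracial functional, possibly zero.

\begin{lemma}\label{lem:L}
If $\tau$ is a trace on $A$, then $\tau\circ Q\in\CC$. If $\phi\in\CC$, then $\phi\circ L\in\CC$. For $g\in G$ and $n\geq1$, and also for $n=0$ if $d(g)=c(g)$, we have
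\begin{equation}\label{eq:Ln}
L^n(u_g)=\sum_{\mu\in\Fix_n(g)}u_{g|_\mu}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Q}, $Q$ kills every $s_\kappa u_gs_\lambda^*$ with $|\kappa|+|\lambda|>0$, so $Q\circ\sigma_t=Q$. The first assertion now follows from the bimodule property in \eqref{eq:Q}. Next, $L$ commutes with $\sigma$, and \eqref{eq:rel} and \eqref{eq:rel*} give
\[
L(u_gb)=\sum_{e\in d(g)E^1}u_{g|_e}\,(s_e^*bs_{g\cdot e})\quad\text{and}\quad
L(bu_g)=\sum_{e\in d(g)E^1}(s_e^*bs_{g\cdot e})\,u_{g|_e}.
\]
Each $\phi\in\CC$ takes the same value on these two sums, so $\phi\circ L\in\CC$. Taking $b=1$ gives \eqref{eq:Ln} for $n=1$. The case $n>1$ follows by induction, because $g$ fixes $e\mu$ if and only if $g$ fixes $e$ and $g|_e$ fixes $\mu$. The case $n=0$ says that $g|_{d(g)}=g$.
\end{proof}

\begin{prop}\label{prop:key}
Suppose that $\beta\in\R$ and $\phi\in\CC$. Then $\phi$ is a KMS$_\beta$ functional if and only if there is a trace $\tau$ on $A$ such that
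\begin{equation}\label{eq:key}
\phi-e^{-\beta}\phi\circ L=\tau\circ Q.
\end{equation}
If so, both sides of \eqref{eq:key} are equal to the functional $b\mapsto\phi(PbP)$.
\end{prop}

\begin{proof}
Put $\omega=\phi-e^{-\beta}\phi\circ L$. Since $L(s_eb)=p_{s(e)}bs_e$ and $\phi\in\CC$, we have
\begin{equation}\label{eq:defect}
\omega(s_eb)=\phi(s_eb)-e^{-\beta}\phi(bs_e)\quad\text{for $e\in E^1$ and $b\in\TT$.}
\end{equation}

Suppose that $\omega=\tau\circ Q$. Then the left-hand side of \eqref{eq:defect} vanishes, and so \eqref{eq:kms} holds for $a=s_e$. Taking complex conjugates shows that it holds for $a=s_e^*$, and it holds for $a=u_g$ because $\phi\in\CC$. If it holds for $a$ and $a'$ and all $b$, then
\[
\phi(aa'b)=\phi(a'b\sigma_{i\beta}(a))=\phi(b\sigma_{i\beta}(aa')).
\]
Thus it holds for every $a\in\TT_0$.

Conversely, suppose that $\phi$ is a KMS$_\beta$ functional. Then
\[
\omega(b)=\phi(b)-\sum_{e\in E^1}\phi(s_es_e^*b)=\phi(Pb)=\phi(PbP),
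\]
where the last step uses that $P$ is a projection fixed by $\sigma$. So $\omega$ is positive, and Lemma~\ref{lem:L} implies that $\tau:=\omega|_A$ is a trace. By \eqref{eq:defect}, $\omega$ vanishes on each $s_e\TT$, and hence also on each $\TT s_e^*$. Thus $\omega$ and $\tau\circ Q$ both vanish on $s_\kappa u_gs_\lambda^*$ when $|\kappa|+|\lambda|>0$. They agree on $A$, and so are equal.
\end{proof}

We also record two routine consequences of the KMS condition.

\begin{lemma}\label{lem:routine}
A KMS$_\beta$ functional $\phi$ factors through $\OO(G,E)$ if and only if $\phi(P)=0$. Every KMS$_\beta$ functional satisfies
\begin{equation}\label{eq:values}
\phi(s_\kappa u_gs_\lambda^*)=\begin{cases}e^{-\beta|\kappa|}\phi(u_g)&\text{if $\kappa=\lambda$ and $d(g)=c(g)=s(\kappa)$}\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
If $\phi(P)=0$, the Cauchy-Schwarz inequality gives $\phi(aPb)=\phi(Pb\sigma_{i\beta}(a))=0$ for $a,b\in\TT_0$, so $\phi$ kills the ideal generated by $P$. The converse is clear. By invariance, $\phi(s_\kappa u_gs_\lambda^*)=0$ unless $|\kappa|=|\lambda|$, and in that case
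\[
\phi(s_\kappa u_gs_\lambda^*)=e^{-\beta|\kappa|}\phi(u_gs_\lambda^*s_\kappa)=\delta_{\kappa,\lambda}e^{-\beta|\kappa|}\phi(p_{s(\kappa)}u_gp_{s(\kappa)}).\qedhere
\]
\end{proof}

\section{KMS states at large inverse temperatures}\label{sec:above}

The following is \cite[Theorem~6.1]{lrrw2}, with the assertion about affinity corrected.

\begin{thm}\label{thm:above}
Let $(G,E)$ be a self-similar action on a finite graph with no sources, and let $\beta>\ln\rho$.
\begin{enumerate}
\item\label{it:Z} For every tracial state $\tau$ of $C^*(G)$, the series
\[
Z(\beta,\tau):=\sum_{j=0}^\infty e^{-\beta j}\sum_{\mu\in E^j}\tau(p_{s(\mu)})
\]
converges.
\item\label{it:psi} For every such $\tau$, there is a KMS$_\beta$ state $\psi_{\beta,\tau}$ of $(\TT(G,E),\sigma)$ with
\[
\psi_{\beta,\tau}(s_\kappa u_gs_\lambda^*)=\frac{\delta_{\kappa,\lambda}}{Z(\beta,\tau)}\sum_{j=|\kappa|}^\infty e^{-\beta j}\sum_{\{\nu\in s(\kappa)E^{j-|\kappa|}\,:\,g\cdot\nu=\nu\}}\tau(u_{g|_\nu}).
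\]
\item\label{it:homeo} The map $\tau\mapsto\psi_{\beta,\tau}$ is a weak* homeomorphism from the tracial states of $C^*(G)$ onto the KMS$_\beta$ states of $(\TT(G,E),\sigma)$.
\item\label{it:affine} This map is affine if and only if $Z(\beta,\cdot)$ is constant on the tracial states. In all cases, the two simplices are affinely homeomorphic.
\end{enumerate}
\end{thm}

The proof consists of solving \eqref{eq:key} for $\phi$.

\begin{proof}[Proof of Theorem~\ref{thm:above}\eqref{it:Z}--\eqref{it:homeo}]
For $j\geq1$ we have $L^j(b)=\sum_{\mu\in E^j}s_\mu^*bs_\mu$, and so $\|L^j\|\leq|E^j|$. Since $|E^j|$ is the sum of the entries of $B^j$, the spectral radius formula gives $|E^j|^{1/j}\to\rho<e^\beta$. Thus
\[
R:=\sum_{j=0}^\infty e^{-\beta j}L^j
\]
converges in operator norm, and is the inverse of $\id-e^{-\beta}L$.

For a trace $\tau$ on $A$, put $\Phi(\tau):=\tau\circ Q\circ R$. This belongs to $\CC$ by Lemma~\ref{lem:L}, and is the only bounded functional $\phi$ which satisfies \eqref{eq:key}. So Proposition~\ref{prop:key} says that $\Phi$ is a bijection from the traces on $A$ onto the KMS$_\beta$ functionals on $\TT$, with inverse $\phi\mapsto(\phi-e^{-\beta}\phi\circ L)|_A$. Both maps are given by composition with a bounded operator, and hence are linear and weak* continuous.

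Since $L^j(1)=\sum_{\mu\in E^j}p_{s(\mu)}$, we have $\Phi(\tau)(1)=Z(\beta,\tau)$, which proves \eqref{it:Z}. For a tracial state $\tau$ we have $Z(\beta,\tau)\geq1$, and we set $\psi_{\beta,\tau}:=Z(\beta,\tau)^{-1}\Phi(\tau)$. If $d(g)=c(g)$, then \eqref{eq:Ln} gives
\[
\Phi(\tau)(u_g)=\sum_{k=0}^\infty e^{-\beta k}\sum_{\nu\in\Fix_k(g)}\tau(u_{g|_\nu}),
\]
and substituting this into \eqref{eq:values} proves \eqref{it:psi}. (The inner sums in \eqref{it:psi} are empty unless $d(g)=c(g)=s(\kappa)$.) Finally, $\tau\mapsto\psi_{\beta,\tau}$ is continuous, and has the continuous inverse which sends $\phi$ to $\Phi^{-1}(\phi)/\Phi^{-1}(\phi)(1)$. This proves \eqref{it:homeo}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:above}\eqref{it:affine}]
If $Z(\beta,\cdot)$ is constant, the map is affine because $\Phi$ is linear. Conversely, Proposition~\ref{prop:key} gives $\psi_{\beta,\tau}(P)=Z(\beta,\tau)^{-1}$, and the reciprocal of a positive affine function is affine only when the function is constant.

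For the last assertion, put $y_w=\sum_{\mu\in E^*w}e^{-\beta|\mu|}$, and let $z_v\geq1$ be the average of $y$ over the orbit $\{c(g):d(g)=v\}$. Then $z:=\sum_vz_vp_v$ is a positive invertible central element of $A$. Every trace satisfies $\tau(p_{d(g)})=\tau(u_g^*u_g)=\tau(p_{c(g)})$, and hence $\Phi(\tau)(1)=\sum_wy_w\tau(p_w)=\tau(z)$. Thus $\tau\mapsto\Phi(\tau(z^{-1}\,\cdot\,))$ is a linear homeomorphism from the traces onto the KMS$_\beta$ functionals which preserves the value at $1$. It restricts to an affine homeomorphism of the simplices.
\end{proof}

\begin{remark}\label{rem:affine}
The function $Z(\beta,\cdot)$ is constant when $G$ is transitive, and in particular for self-similar groups. But if $G=E^0$ and $B=\operatorname{diag}(1,2)$, then it takes the values $(1-e^{-\beta})^{-1}$ and $(1-2e^{-\beta})^{-1}$ at the two extreme tracial states, and $\tau\mapsto\psi_{\beta,\tau}$ is not affine. The need to reweight convex combinations in parametrisations of this kind is noted in \cite[\S1.2]{kak}.
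\end{remark}

\section{KMS states at the critical value}\label{sec:crit}

We now suppose that $E$ is strongly connected, so that $B$ is irreducible. We use the Perron-Frobenius theorem in the following form \cite[Chapter~1]{sen}. The eigenspace of $B$ for $\rho$ is spanned by a strictly positive vector $x$ with $\sum_vx_v=1$, and $B$ has a strictly positive left eigenvector $\ell$ for $\rho$. The matrix $I+B$ is primitive, and so, with $\mathbf 1=(1,\dots,1)$, the vectors $(1+\rho)^{-n}(I+B)^n\mathbf 1$ converge to a positive multiple of $x$. In terms of paths, $B^nx=\rho^nx$ says that
\begin{equation}\label{eq:PF}
\rho^{-n}\sum_{\mu\in vE^n}x_{s(\mu)}=x_v.
\end{equation}

For $g\in G$ we define
\[
c_{g,n}:=\rho^{-n}\sum_{\{\mu\in\Fix_n(g)\,:\,g|_\mu=s(\mu)\}}x_{s(\mu)}.
\]
If $\mu$ contributes to $c_{g,n}$, then every path $\mu e$ contributes to $c_{g,n+1}$. So \eqref{eq:PF} implies that $c_{g,n}\leq c_{g,n+1}\leq x_{d(g)}$, and $c_g:=\lim_nc_{g,n}$ exists. For a vertex $v$ we have $c_{v,n}=c_v=x_v$. The next theorem contains \cite[Theorem~8.3]{lrrw2}.

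\begin{thm}\label{thm:crit}
Let $(G,E)$ be a self-similar action on a strongly connected finite graph with no sources.
\begin{enumerate}
\item\label{it:exist} The system $(\OO(G,E),\sigma)$ has a KMS$_{\ln\rho}$ state $\psi$ satisfying
\[
\psi(s_\kappa u_gs_\lambda^*)=\begin{cases}\rho^{-|\kappa|}c_g&\text{if $\kappa=\lambda$ and $d(g)=c(g)=s(\kappa)$}\\0&\text{otherwise.}\end{cases}
\]
\item\label{it:unique} If $\{g|_\mu:\mu\in d(g)E^*\}$ is finite for each $g\in G\setminus E^0$, then $(\OO(G,E),\sigma)$ has no other KMS state at any inverse temperature, and $(\TT(G,E),\sigma)$ has no other KMS$_{\ln\rho}$ state.
\end{enumerate}
\end{thm}

To construct $\psi$, we make a trace from $x$ and average its images under the powers of $\rho^{-1}L$, as in the Krylov-Bogolyubov construction of invariant measures.

\begin{proof}[Proof of Theorem~\ref{thm:crit}\eqref{it:exist}]
Each $g$ is a bijection of $d(g)E^n$ onto $c(g)E^n$, so $B^n\mathbf 1$ has the same entry at $d(g)$ as at $c(g)$. The same is then true of $(I+B)^n\mathbf 1$, and passing to the limit gives $x_{d(g)}=x_{c(g)}$.

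Let $\pi$ be the regular representation of $A$ on $\ell^2(G)$, given on the usual basis by $\pi(u_g)\xi_h=\delta_{d(g),c(h)}\xi_{gh}$, and put $\tau_x(a)=\sum_vx_v(\pi(a)\xi_v\,|\,\xi_v)$. This state satisfies $\tau_x(p_v)=x_v$ and $\tau_x(u_g)=0$ for $g\notin E^0$. It is a trace: $\tau_x(u_gu_h)$ and $\tau_x(u_hu_g)$ vanish unless $h=g^{-1}$, and are then $x_{c(g)}$ and $x_{d(g)}$.

By Lemma~\ref{lem:L}, the functionals $\omega_n:=\rho^{-n}\tau_x\circ Q\circ L^n$ for $n\geq1$ belong to $\CC$ and satisfy $\omega_n(u_g)=c_{g,n}$. In particular $\omega_n(1)=\sum_vx_v=1$, so they are states. Let $\psi\in\CC$ be a weak* cluster point of the states $\psi_N:=N^{-1}\sum_{n=1}^N\omega_n$. Then $\psi(u_g)=c_g$. Since
\[
\rho^{-1}\psi_N\circ L-\psi_N=N^{-1}(\omega_{N+1}-\omega_1)\to0,
\]
we have $\psi-\rho^{-1}\psi\circ L=0$. So Proposition~\ref{prop:key}, with $\tau=0$, implies that $\psi$ is a KMS$_{\ln\rho}$ state with $\psi(P)=0$. Now Lemma~\ref{lem:routine} shows that $\psi$ factors through $\OO(G,E)$ and has the stated values.
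\end{proof}

For uniqueness, we first determine the inverse temperature and the values on the vertex projections.

\begin{lemma}\label{lem:temp}
Suppose that $\phi$ is a KMS$_\beta$ state of $\TT$. Then $\beta\geq\ln\rho$, with equality if and only if $\phi$ factors through $\OO(G,E)$. When equality holds, $\phi\circ L=\rho\phi$ and $\phi(p_v)=x_v$ for all $v\in E^0$.
\end{lemma}

\begin{proof}
Put $m_v=\phi(p_v)$. Since $L(p_v)=\sum_wB(v,w)p_w$, Proposition~\ref{prop:key} gives $m_v-e^{-\beta}(Bm)_v=\phi(Pp_vP)$. Pairing with $\ell$ gives
\[
(1-e^{-\beta}\rho)\sum_v\ell_vm_v=\sum_v\ell_v\,\phi(Pp_vP).
\]
The sum on the left is positive. The sum on the right is nonnegative, and is zero exactly when $\phi(P)=\sum_v\phi(Pp_vP)$ is zero. With Lemma~\ref{lem:routine}, this proves the first assertion. If $\phi(P)=0$, then $\phi(PbP)=0$ for all $b$, so $\phi\circ L=\rho\phi$ by Proposition~\ref{prop:key}. Then $Bm=\rho m$ and $\sum_vm_v=1$, so $m=x$.
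\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}\eqref{it:unique}]
By Lemma~\ref{lem:temp}, it suffices to show that every KMS$_{\ln\rho}$ state $\phi$ of $\TT$ is equal to $\psi$. The same lemma shows that $\Delta:=\phi-\psi$ satisfies $\Delta\circ L=\rho\Delta$ and $\Delta(p_v)=0$ for $v\in E^0$. In view of \eqref{eq:values}, we need only prove that $\Delta(u_g)=0$ for $g\in G\setminus E^0$.

The finite set $S:=\{g|_\mu:\mu\in d(g)E^*\}$ contains $g$ and is closed under restriction. Choose $h\in S$ at which $|\Delta(u_h)|/x_{d(h)}$ takes its largest value $K$, and suppose that $K>0$. Then $h$ is not a unit, so by faithfulness it moves some path. Extending this path if necessary, we may assume that its length $n$ is at least $1$. Then $\Fix_n(h)$ is a proper subset of $d(h)E^n$, and \eqref{eq:Ln} and \eqref{eq:PF} give
\[
Kx_{d(h)}=|\Delta(u_h)|=\rho^{-n}\Big|\sum_{\mu\in\Fix_n(h)}\Delta(u_{h|_\mu})\Big|
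\leq K\rho^{-n}\sum_{\mu\in\Fix_n(h)}x_{s(\mu)}<Kx_{d(h)}.
\]
This is impossible. Thus $K=0$, and $\Delta(u_g)=0$.
\end{proof}

\begin{example}
The equation $\psi\circ L=\rho\psi$ also computes the numbers $c_g$. The Katsura action discussed in \cite[\S9]{lrrw2} has
\[
B=\begin{pmatrix}2&1\\2&2\end{pmatrix},\qquad\rho=2+\sqrt2,\qquad x=(\sqrt2-1,\,2-\sqrt2).
\]
Its generator $g_1$ fixes one edge, with restriction the vertex $2$, and its generator $g_2$ fixes two edges, each with restriction $g_1$. Thus $L(u_{g_1})=p_2$ and $L(u_{g_2})=2u_{g_1}$, and we recover the values found there:
\[
\psi(u_{g_1})=\rho^{-1}x_2=3-2\sqrt2\quad\text{and}\quad\psi(u_{g_2})=2\rho^{-2}x_2=10-7\sqrt2.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{abrw} Z. Afsar, N. Brownlowe, J. Ramagge and M.F. Whittaker, \emph{$C^*$-algebras of self-similar actions of groupoids on higher-rank graphs and their equilibrium states}, arXiv:1910.02472.

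\bibitem{br} O. Bratteli and D.W. Robinson, Operator Algebras and Quantum Statistical Mechanics 2, second edition, Springer, Berlin, 1997.

\bibitem{blrs} N. Brownlowe, N.S. Larsen, J. Ramagge and N. Stammeier, \emph{$C^*$-algebras of right LCM monoids and their equilibrium states}, arXiv:1902.02674.

\bibitem{cs} J. Claramunt and A. Sims, \emph{Preferred traces on $C^*$-algebras of self-similar groupoids arising as fixed points}, arXiv:1712.00302.

\bibitem{el} R. Exel and M. Laca, \emph{Partial dynamical systems and the KMS condition}, Comm. Math. Phys. \textbf{232} (2003), 223--277.

\bibitem{fr} N.J. Fowler and I. Raeburn, \emph{The Toeplitz algebra of a Hilbert bimodule}, Indiana Univ. Math. J. \textbf{48} (1999), 155--181.

\bibitem{kak} E.T.A. Kakariadis, \emph{Entropy theory for the parametrization of the equilibrium states of Pimsner algebras}, arXiv:1712.08795.

\bibitem{ln} M. Laca and S. Neshveyev, \emph{KMS states of quasi-free dynamics on Pimsner algebras}, J. Funct. Anal. \textbf{211} (2004), 457--482.

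\bibitem{lrrw1} M. Laca, I. Raeburn, J. Ramagge and M.F. Whittaker, \emph{Equilibrium states on the Cuntz-Pimsner algebras of self-similar actions}, J. Funct. Anal. \textbf{266} (2014), 6619--6661.

\bibitem{lrrw2} M. Laca, I. Raeburn, J. Ramagge and M.F. Whittaker, \emph{Equilibrium states on operator algebras associated to self-similar actions of groupoids on graphs}, arXiv:1610.00343.

\bibitem{ms} A. Miller and E. Scarparo, \emph{Invariant measures and traces on groupoid $C^*$-algebras}, arXiv:2603.04020.

\bibitem{nek} V. Nekrashevych, \emph{$C^*$-algebras and self-similar groups}, J. Reine Angew. Math. \textbf{630} (2009), 59--123.

\bibitem{pim} M.V. Pimsner, \emph{A class of $C^*$-algebras generalizing both Cuntz-Krieger algebras and crossed products by $\mathbb{Z}$}, Fields Inst. Commun. \textbf{12}, Amer. Math. Soc., Providence, 1997, 189--212.

\bibitem{pwy} C. Pinzari, Y. Watatani and K. Yonetani, \emph{KMS states, entropy and the variational principle in full $C^*$-dynamical systems}, Comm. Math. Phys. \textbf{213} (2000), 331--379.

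\bibitem{sen} E. Seneta, Non-negative Matrices and Markov Chains, second edition, Springer, New York, 1981.

\bibitem{yos} K. Yoshida, \emph{A von Neumann algebraic approach to self-similar group actions}, arXiv:1905.03986.

\end{thebibliography}

\end{document}
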